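\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand\Q{{\mathbb Q}}
\newcommand\Z{{\mathbb Z}}
\newcommand\F{{\mathbb F}}
\newcommand\DD{{\mathcal D}}
\newcommand\LL{{\mathcal L}}
\newcommand\OO{{\mathcal O}}
\newcommand\JJ{{\mathcal J}}
\newcommand\al{\alpha}
\newcommand\be{\beta}
\newcommand\ga{\gamma}
\newcommand\eps{\varepsilon}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\ord}{ord}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[Lehmer's problem for Littlewood polynomials]{On Lehmer's problem for Littlewood polynomials with cyclotomic factors}
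\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Borwein, Dobrowolski and Mossinghoff solved Lehmer's problem for polynomials with odd coefficients that have no cyclotomic factors. We allow arbitrary cyclotomic factors and prove Lehmer's conjecture for almost all degrees, in the following sense. If $\eps(n)\to0$ arbitrarily slowly, then for all $n$ outside a set of density zero, no polynomial $f$ of degree $n$ with odd coefficients has Mahler measure $1<M(f)<1+\eps(n)$. This applies in particular to Littlewood polynomials.

We also obtain a constant lower bound whenever $n+1$ has a bounded number of distinct prime factors. In every degree we show that $M(f)>1$ implies $\log M(f)\ge c/\log(n+1)$, which lowers the exponent $3$ in Dobrowolski's bound to $1$ for this class.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Let
\[
f(z)=a_0+a_1z+\dots+a_nz^n=a_n(z-\al_1)\cdots(z-\al_n)
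\]
be a polynomial of degree $n\ge1$ with integer coefficients. We consider the Littlewood polynomials and the larger class of polynomials with odd coefficients:
\[
\LL_n=\{f: a_j\in\{-1,1\},\ 0\le j\le n\},\qquad
\OO_n=\{f: a_j \text{ is odd},\ 0\le j\le n\}.
\]
The Mahler measure of $f$ and its logarithm are
\[
M(f)=|a_n|\prod_{j=1}^n\max\{1,|\al_j|\},\qquad m(f)=\log M(f).
\]
Lehmer \cite{Leh} asked whether $m(f)$ can be positive and arbitrarily small. The statement that it cannot is known as Lehmer's conjecture.

Write $N(f)$ for the number of zeros of $f$ in the open unit disk $\DD$, and $U(f)$ for the number on its boundary. Borwein, Choi, Ferguson and Jankauskas \cite{BCFJ} and Hare and Jankauskas \cite{HJ} studied which values of $N(f)$ occur in $\LL_n$. For $f\in\LL_n$ one has
\begin{equation}\label{eqInside}
\prod_{\al_j\in\DD}|\al_j|=M(f)^{-1},
\end{equation}
so Lehmer's problem asks how close to the circle these $N(f)$ zeros can be. The admissibility problem of \cite{BCFJ, HJ} is restricted to $U(f)=0$, and \cite{HJ} points out the lack of tools for zeros on the circle. Such zeros, or more exactly the roots of unity among them, are also the obstacle in Lehmer's problem for $\LL_n$.

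Smyth \cite{Smy} settled Lehmer's problem for non-reciprocal polynomials. In general, Dobrowolski \cite{Dob} proved that $m(f)>0$ implies
\begin{equation}\label{eqDobIntro}
m(f)\ge c\left(\frac{\log\log 3n}{\log 3n}\right)^3 .
\end{equation}
Up to the constant this is still the best known bound (see the recent account in \cite{Mel}), although the related conjecture of Schinzel and Zassenhaus has been proved by Dimitrov \cite{Dim}.

More is known in $\OO_n$. Borwein, Hare and Mossinghoff \cite{BHM} showed that $M(f)\ge(1+\sqrt5)/2$ for non-reciprocal $f\in\OO_n$. Borwein, Dobrowolski and Mossinghoff \cite{BDM} proved that
\[
m(f)\ge\frac{\log5}{4}\cdot\frac{n}{n+1}
\]
for every $f\in\OO_n$ \emph{without cyclotomic factors}. Their method of auxiliary polynomials was developed further by Dubickas and Mossinghoff \cite{DM}, by Samuels \cite{Sam}, and by Garza, Ishak, Mossinghoff, Pinner and Wiles \cite{GIMPW}. The last paper gives
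\begin{equation}\label{eqOld}
m(f)\ge0.4278\,\frac{D}{n+1}\qquad(f\in\OO_n),
\end{equation}
where $D$ is the degree of the non-cyclotomic part of $f$. Silverman \cite{Sil} treated polynomials that are divisible, modulo an integer, by $1+z+\dots+z^{k}$ with $k$ at least a fixed fraction of the degree.

These results lose their strength when $D$ is small compared with $n$, and this case is a rich one. Every monic polynomial $g$ that is congruent modulo $2$ to a product of cyclotomic polynomials $\Phi_k$ can be multiplied by further cyclotomic polynomials so that all coefficients become odd; compare \cite{BDM}. If $g\equiv\Phi_1\Phi_2\cdots\Phi_K \pmod 2$, for instance, then $\deg g\le K^2$, while $n+1$ must be divisible by every odd $k\le K$. Here \eqref{eqOld} is exponentially small in $K$. As far as we know, nothing better than \eqref{eqDobIntro} has been available for the whole of $\OO_n$ or $\LL_n$ with a general $n$.

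\begin{definition}
Let $\lambda(n)$ be the least positive value of $m(f)$ for $f\in\OO_n$. The \emph{reduced degree} of an irreducible polynomial $g$ is the degree of $h$, where $g(z)=h(z^s)$ with $s$ as large as possible.
\end{definition}

In this paper we bound $\lambda(n)$ from below. The zeros of $f\in\OO_n$ lie $2$-adically close to roots of unity. We enlarge the set of zeros so that this property is largely kept, and then estimate the discriminant of the enlarged set. Comparing a discriminant with $p$-adic clustering is a standard idea, see Bombieri and Zannier \cite{BZ}, and enlarging by prime powers goes back to Dobrowolski \cite{Dob} and Cantor and Straus \cite{CS}. Powers increase the height, so we use them only for factors of small reduced degree. For the other factors we rotate the zeros by the $q$-th roots of unity, which leaves the height unchanged. This requires one large $q$ that divides the orders of many zeros modulo $2$, and we find it from the structure of the divisors of $n+1$.

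Two comments on the scope of the results are in order. First, we do not prove that $\inf_n\lambda(n)>0$. The typical case left open is $g\equiv\Phi_{p_1}\cdots\Phi_{p_t}\pmod 2$, where the $p_i$ are many distinct primes of about the same size.

Second, a small measure in one degree propagates to a positive proportion of all degrees. If $f\in\OO_n$ and $\ell=n+1$, then $f(z)(1+z^\ell+\dots+z^{(k-1)\ell})$ belongs to $\OO_{k\ell-1}$ and has the same measure. The same holds for Littlewood polynomials. Hence replacing $\eps(n)$ by a constant in Corollary \ref{corAlmost} below is equivalent to proving the conjecture in all degrees.

All constants, including those implied by $\ll$ and $\gg$, are positive and absolute.

\section{Main results}\label{sec_main}

\subsection{Almost all degrees}

Our principal result is that the degrees in which a small measure can occur are very rare.

\begin{theorem}\label{thmDensity}
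There is a constant $c$ such that, for $0<\eps\le1/2$ and $x\ge1$,
\[
\#\{n\le x:\lambda(n)<\eps\}\ll x\exp\left(-\frac{c}{\eps\log(1/\eps)}\right).
\]
\end{theorem}

\begin{corollary}\label{corAlmost}
Let $\eps(n)>0$ tend to $0$. Then $\lambda(n)\ge\eps(n)$ for all $n$ outside a set of natural density zero. For these $n$, every $f\in\LL_n$ with $N(f)=k\ge1$ has a zero of modulus at most $e^{-\eps(n)/k}$, whatever the value of $U(f)$.
\end{corollary}

The lower bound becomes an absolute constant once factors of small reduced degree are excluded.

\begin{theorem}\label{thmAbsolute}
There is a constant $c$ with the following property. Let $d_0\ge16$ and $x\ge1$. For all but $O(x(\log d_0)^{-3/10})$ integers $n\le x$, every $f\in\OO_n$ whose non-cyclotomic irreducible factors have reduced degree at least $d_0$ satisfies $m(f)=0$ or $m(f)\ge c$.
\end{theorem}

\subsection{All degrees}

Let $\omega(\ell)$ be the number of distinct prime factors of $\ell$.

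\begin{theorem}\label{thmOmega}
For every $n\ge1$, with $\omega=\omega(n+1)$,
\[
\lambda(n)\gg\frac1{\omega\log2\omega}\gg\frac1{\log(n+1)}.
\]
In particular, for each $r$, Lehmer's conjecture holds in the union of all $\OO_n$ with $\omega(n+1)\le r$.
\end{theorem}

Inequality \eqref{eqOld} gives a constant when the non-cyclotomic part has degree proportional to $n$. In terms of reduced degrees, any fixed power of $n$ is enough.

\begin{theorem}\label{thmPower}
Let $0<\delta\le1$ and $f\in\OO_n$. If every non-cyclotomic irreducible factor of $f$ has reduced degree at least $(n+1)^\delta$, then $m(f)=0$ or $m(f)\gg\delta^5$.
\end{theorem}

\section{Reduction modulo $2$}\label{sec_red}

\subsection{Orders, periods and density}

By a \emph{unit polynomial} we mean a non-constant monic $G\in\Z[z]$ with $G(0)=\pm1$ and no cyclotomic factor. It is \emph{reduced} if it is irreducible and is not a polynomial in $z^s$ for any $s\ge2$. Every irreducible unit polynomial has the form $h(z^s)$ with $h$ reduced. Here $\deg h\ge2$ and $m(h(z^s))=m(h)$.

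For each prime $p$, fix an extension $v_p$ of the $p$-adic valuation to $\overline\Q$, with $v_p(p)=1$. The valuation $v_2$ defines a reduction map from the algebraic integers to $\overline\F_2$. It takes the roots of unity of odd order isomorphically onto $\overline\F_2^{\,*}$.

Let $G$ be a unit polynomial, with reduction $\bar G\in\F_2[z]$. The \emph{order} of a zero of $G$ is the multiplicative order $u$ of its reduction; it is odd. For each order $u$ that occurs, we use the following notation:
\begin{itemize}
\item $d_u$ is the number of zeros of $G$ of order $u$, counted with multiplicity;
\item $e_u$ is the largest multiplicity of a zero of $\bar G$ of order $u$;
\item $E_u=e_u\varphi(u)$;
\item $P_u=2^au$, where $2^a$ is the least power of $2$ with $2^a\ge e_u$.
\end{itemize}
For other $u$ put $e_u=0$. We call $P_u$ the \emph{period} of a zero of order $u$. Distinct orders have distinct periods, and
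\begin{equation}\label{eqdEP}
d_u\le E_u\le P_u<2E_u\,u/\varphi(u).
\end{equation}
Moreover, $\bar G$ divides $z^\ell-1$ if and only if every period divides $\ell$.

For a set $S$ of orders, write $d_S=\sum_{u\in S}d_u$ and $E_S=\sum_{u\in S}E_u$. Finally, put
\[
E(G)=\sum_uE_u,\qquad \rho(G)=\frac{\deg G}{E(G)}\in(0,1].
\]
Thus $E(G)$ is the least degree of a product of cyclotomic polynomials that is divisible by $G$ modulo $2$. We call $\rho(G)$ the \emph{density} of $G$.

\begin{lemma}\label{lemFactor}
Let $f\in\OO_n$ satisfy $0<m(f)<\log2$, and let $\ell=n+1$. Then $\pm f$ is a product of cyclotomic polynomials and a unit polynomial
\[
g=\prod_ig_i^{\,b_i},\qquad g_i(z)=h_i(z^{s_i}),
\]
where the $g_i$ are distinct and irreducible, and the $h_i$ are reduced. The polynomials $\bar g$ and $\bar h_i$ divide $z^\ell-1$, and
\begin{equation}\label{eqShare}
E(g)=\deg g,\qquad \rho(h_i)\ge\frac{\deg g_i}{\deg g},\qquad\sum_ib_i\rho(h_i)\ge1 .
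\end{equation}
\end{lemma}

\begin{proof}
Since $M(f)<2$, we have $|a_0|=|a_n|=1$, which gives the factorization. The reductions of $f\equiv(z^\ell-1)/(z-1)$ and of every cyclotomic polynomial are products of the pairwise coprime polynomials $\bar\Phi_u$ with $u$ odd. Hence so is $\bar g$, and $E(g)=\deg g$. Clearly $\bar g$ divides $z^\ell-1$. The zeros of $\bar h_i$ are powers of zeros of $\bar g_i$, with no greater multiplicity, so $\bar h_i$ divides $z^\ell-1$ too.

We claim that $E(G(z^s))=sE(G)$ for every unit polynomial $G$. For $s=2$ this holds because $\bar G(z^2)=\bar G(z)^2$. For odd $s$, the multiplicity of $y\in\overline\F_2^{\,*}$ in $\bar G(z^s)$ is that of $y^s$ in $\bar G$. As $y$ runs over the elements of order $u$, $y^s$ runs over all elements of order $u/\gcd(u,s)$. Hence $e_{\ord y}(G(z^s))=e_{\ord y^s}(G)$. Since $E(G)=\sum_ye_{\ord y}(G)$ and $y\mapsto y^s$ is onto and $s$-to-one, the claim follows.

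Therefore $\rho(h_i)=\rho(g_i)$. As $E(g_i)\le E(g)=\deg g$, we obtain \eqref{eqShare}.
\end{proof}

\subsection{Regular lengths}

Let $\Omega(a)$ count the prime factors of $a$ with multiplicity, and put $X_k=\exp(e^k)$.

\begin{definition}\label{defReg}
Let $A$ be a positive integer. An integer $\ell\ge1$ is \emph{$A$-regular} if both of the following hold for every integer $k\ge A$.
\begin{enumerate}
\item[(R1)] $\sum_{p\le X_k}v_p(\ell)\le2k$.
\item[(R2)] $\ell$ has no divisor $p\cdot\lcm(a,b)$ in which $p$ is prime, $a$ and $b$ have no prime factor above $X_k$, and
\[
\log p\ge e^k/k,\qquad\Omega(a),\,\Omega(b)\le k/25,\qquad|\log(pa/b)|\le12k^2 .
\]
\end{enumerate}
\end{definition}

Almost all integers have two divisors that are close to each other \cite{MT}. Condition (R2) forbids only close divisors with unusually few prime factors.

\begin{lemma}\label{lemReg}
The number of $\ell\le x$ that are not $A$-regular is $\ll xe^{-3A/10}$.
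\end{lemma}

\subsection{Lower bounds in terms of the density}

The first bound deals with a single factor of large reduced degree. It is linear in $\rho$, so it can be summed using \eqref{eqShare}.

\begin{proposition}\label{propLong}
Let $h$ be reduced, let $L=\log\deg h$, and suppose that $\bar h$ divides $z^\ell-1$.
\begin{enumerate}
\item[(a)] One has $m(h)\gg\rho(h)(L/\log\ell)^5$.
\item[(b)] If $L\ge\omega(\ell)$, then $m(h)\gg\rho(h)/\omega(\ell)$.
\item[(c)] If $\ell$ is $A$-regular and $L\ge e^A$, then $m(h)\gg\rho(h)$.
\item[(d)] If $\ell$ is $A$-regular and $L\ge4A$, then $m(h)\gg\rho(h)/A$.
\end{enumerate}
\end{proposition}

The second bound treats the factors of small reduced degree all together.

\begin{proposition}\label{propShort}
There is a constant $\Lambda_0\ge3$ with the following property. Let $\Lambda\ge\Lambda_0$, and suppose that at most $\Lambda$ primes below $\Lambda^3$ divide $\ell$. Let $G$ be a squarefree unit polynomial such that $\bar G$ divides $z^\ell-1$ and every irreducible factor of $G$ has reduced degree at most $e^\Lambda$. Then
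\[
m(G)\gg\frac{\rho(G)^2}{\Lambda\log\Lambda}.
\]
\end{proposition}

Lemma \ref{lemReg} and both propositions are proved in Section \ref{sec_Lem}.

\section{Proofs of main results}\label{sec_proofs}

In all the proofs we may assume that $0<m(f)<\log2$. We use the notation of Lemma \ref{lemFactor}, so that $\ell=n+1$ and $m(f)=\sum_ib_im(h_i)$.

\begin{lemma}\label{lemCombine}
Let $\Lambda\ge\Lambda_0$, and suppose that at most $\Lambda$ primes below $\Lambda^3$ divide $\ell$. Suppose also that $m(h_i)\gg\rho(h_i)/\Lambda$ whenever $\deg h_i>e^\Lambda$. Then $m(f)\gg1/(\Lambda\log\Lambda)$.
\end{lemma}

\begin{proof}
Put $D=\deg g$ and $I=\{i:\deg h_i\le e^\Lambda\}$. If $\sum_{i\notin I}b_i\deg g_i\ge D/2$, then \eqref{eqShare} gives
\[
m(f)\gg\frac1\Lambda\sum_{i\notin I}b_i\rho(h_i)\ge\frac1{2\Lambda}.
\]

Otherwise, for $b\ge1$ let $G_b$ be the product of the $g_i$ with $i\in I$ and $b_i\ge b$, and consider only those $b$ with $G_b\ne1$. Then $\sum_b\deg G_b\ge D/2$. Since $G_b^{\,b}$ divides $g$, we have $E(G_b)\le E(g)/b=D/b$. By the Cauchy--Schwarz inequality,
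\[
\frac12\le\sum_b\frac{\deg G_b}{D}\le\sum_b\frac{\rho(G_b)}{b}\le\Big(\frac{\pi^2}{6}\sum_b\rho(G_b)^2\Big)^{1/2}.
\]
Proposition \ref{propShort} now gives $m(f)\ge\sum_bm(G_b)\gg1/(\Lambda\log\Lambda)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmDensity}]
Let $A$ be a large integer, let $\ell$ be $A$-regular, and put $\Lambda=4A$. Since $\Lambda^3\le X_A$, condition (R1) shows that at most $2A$ primes below $\Lambda^3$ divide $\ell$. By Proposition \ref{propLong}(d) and Lemma \ref{lemCombine}, $\lambda(\ell-1)\ge c_1/(A\log A)$ for some constant $c_1\le1$.

The theorem is trivial when $\eps$ is bounded away from $0$. For small $\eps$, take $A=\lfloor c_1/(\eps\log(1/\eps))\rfloor$. Then $\lambda(n)\ge\eps$ whenever $n+1$ is $A$-regular, and Lemma \ref{lemReg} bounds the number of the remaining $n$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corAlmost}]
For each fixed $\eps>0$, all but finitely many $n$ with $\lambda(n)<\eps(n)$ satisfy $\lambda(n)<\eps$. Apply Theorem \ref{thmDensity} and let $\eps\to0$. The second statement follows from \eqref{eqInside}.
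\end{proof}

\begin{proof}[Proof of Theorem \ref{thmAbsolute}]
Take $A=\lfloor\log\log d_0\rfloor\ge1$. If $\ell$ is $A$-regular, then Proposition \ref{propLong}(c) applies to every $h_i$, and $m(f)\gg\sum_ib_i\rho(h_i)\ge1$. The exceptional $n$ are counted by Lemma \ref{lemReg}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmOmega}]
Apply Lemma \ref{lemCombine} with $\Lambda=\max\{\omega,\Lambda_0\}$. Its second hypothesis holds by Proposition \ref{propLong}(b). The last inequality of the theorem follows from $n+1\ge(\omega+1)!$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmPower}]
Proposition \ref{propLong}(a) and \eqref{eqShare} give
\[
m(f)\gg\delta^5\sum_ib_i\rho(h_i)\ge\delta^5.\qedhere
\]
\end{proof}

\section{Auxiliary propositions and lemmas}\label{sec_Lem}

\subsection{Known inequalities}

Let $\hgt(\al)$ be the absolute logarithmic Weil height. If $\al$ has minimal polynomial $h\in\Z[z]$ of degree $d$, then $\hgt(\al)=m(h)/d$. Suppose that $\al\neq0$ is not a root of unity. We use Dobrowolski's theorem \cite{Dob} in the weak form
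\begin{equation}\label{eqDob}
d\hgt(\al)\gg(\log2d)^{-3}.
\end{equation}
We also need its relative version. This is due to Amoroso and Zannier \cite{AZ}, and the exponent below is due to Amoroso and Delsinne \cite[Th\'eor\`eme 1.3]{AD}. If $F/\Q$ is a finite abelian extension and $d_F=[F(\al):F]$, then
\begin{equation}\label{eqAD}
d_F\hgt(\al)\gg(\log2d_F)^{-4},
\end{equation}
with a constant independent of $F$.

Let $Z$ be a Galois-stable set of $W$ algebraic integers, and put
\[
m(Z)=\sum_{\ga\in Z}\log\max\{1,|\ga|\}=\sum_{\ga\in Z}\hgt(\ga).
\]
The product $\Delta=\prod_{\ga\ne\ga'}(\ga-\ga')$ over ordered pairs from $Z$ is a non-zero rational integer. Mahler's inequality \cite{Mah} gives
\begin{equation}\label{eqMahler}
\log|\Delta|\le W\log W+2Wm(Z).
\end{equation}
The group of $q$-th roots of unity is denoted by $\mu_q$.

\subsection{A discriminant estimate}

Fix a unit polynomial $G$. Let $u$ be the order of one of its zeros, and let $\xi$ be a primitive $u$-th root of unity. Put
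\[
B(\xi)=\{\ga\in\overline\Q: v_2(\ga-\xi)\ge1/e_u\}.
\]
These discs are pairwise disjoint. Let $B_u$ be the union of the $\varphi(u)$ discs that belong to $u$.

\begin{lemma}\label{lemDiscs}
Every zero $\al$ of $G$ of order $u$ lies in $B_u$.
\end{lemma}

\begin{proof}
The polynomial $Q=\prod_w\Phi_w^{e_w}$ is divisible by $G$ modulo $2$, so $v_2(Q(\al))\ge1$. Exactly one root of unity $\xi$ of odd order satisfies $v_2(\al-\xi)>0$, and its order is $u$. Hence $v_2(Q(\al))=e_uv_2(\al-\xi)$.
\end{proof}

\begin{lemma}\label{lemDisc}
Let $S$ be a non-empty set of orders of zeros of $G$. Let $Z$ be a Galois-stable set of $W\ge1$ algebraic integers, and suppose that $Z'=Z\cap\bigcup_{u\in S}B_u$ has at least $\kappa W$ elements, where $\kappa\ge0$. For each $u\in S$ and $\ga\in Z\cap B_u$, let $s(\ga)$ be a positive integer such that
\[
\mu_{s(\ga)}\ga\subset Z\qquad\text{and}\qquad 2^{v_2(s(\ga))}\le e_u.
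\]
(The choice $s(\ga)=1$ is always allowed.) Then
\[
2m(Z)\ge\frac{\kappa^2W\log2}{E_S}-\log2W+\frac1W\sum_{\ga\in Z'}\log s(\ga).
\]
\end{lemma}

\begin{proof}
For $\xi$ of order $u\in S$, let $W_\xi=\#(Z\cap B(\xi))$. Take $\ga\in Z\cap B(\xi)$, and write $s=s(\ga)$, $b=v_2(s)$ and $\Delta_\ga=\prod_{\ga'\in Z\setminus\{\ga\}}(\ga-\ga')$. The identity $\prod_{\zeta\in\mu_s\setminus\{1\}}(1-\zeta)=s$ shows that $v_p(\Delta_\ga)\ge v_p(s)$ for every odd prime $p$.

Each $\zeta\in\mu_{2^b}$ satisfies $v_2(1-\zeta)\ge2^{1-b}\ge1/e_u$, so the $2^b$ points $\zeta\ga$ lie in $Z\cap B(\xi)$. Those different from $\ga$ contribute $b$ in total to $v_2(\Delta_\ga)$. Every other point of $Z\cap B(\xi)$ contributes at least $1/e_u$. Hence
\[
v_2(\Delta_\ga)\ge b+\frac{W_\xi-2^b}{e_u}\ge v_2(s)+\frac{W_\xi}{e_u}-1 .
\]
The factors of $\Delta$ with $\ga\notin Z'$ are algebraic integers. Summing over $\ga\in Z'$ and over all primes, we get
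\[
\log|\Delta|\ge\sum_{\ga\in Z'}\log s(\ga)+\Big(\sum_\xi\frac{W_\xi^2}{e_{\ord\xi}}-W\Big)\log2 .
\]
Since $\sum_\xi e_{\ord\xi}=E_S$, the Cauchy--Schwarz inequality shows that the sum over $\xi$ is at least $\kappa^2W^2/E_S$. Now compare with \eqref{eqMahler}.
\end{proof}

\subsection{Rotating the zeros}

\begin{lemma}\label{lemRot}
Let $h$ be reduced of degree $d$, and let $L=\log d$. Let $q\ge(L/100)^5$ be an integer, and let $S$ be a non-empty set of orders such that $q\mid P_u$ for all $u\in S$. Then
\[
m(h)\gg\Big(\frac{\varphi(q)}q\Big)^2\frac{d_S^2}{d\,E_S}.
\]
\end{lemma}

\begin{proof}
Let $Z=\{\zeta\al:\zeta\in\mu_q,\ h(\al)=0\}$, and let $d'$ be the degree of $\al^q$ for a zero $\al$ of $h$. The set $Z$ consists of all $q$-th roots of the conjugates of $\al^q$. So it is Galois-stable, it has $W=qd'$ elements, and $m(Z)=Wm(h)/d$. Every element of $Z$ arises from exactly $d/d'$ pairs $(\zeta,\al)$.

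Let $\al\in B(\xi)$ be a zero of order $u\in S$, and write $P_u=2^au$. Let $q'$ be the odd part of $q$, so that $q'\mid u$. Write $\zeta\in\mu_q$ as $\zeta'\zeta''$ with $\zeta'\in\mu_{q'}$ and $\zeta''\in\mu_{2^a}$. Since $v_2(1-\zeta'')\ge2^{1-a}>1/e_u$, we have $v_2(\zeta\al-\zeta'\xi)\ge1/e_u$. Thus $\zeta\al\in B_u$ whenever $\zeta'\xi$ has order $u$.

For a prime $p\mid q'$, the $p$-component of $\zeta'\xi$ always has full order if $v_p(q')<v_p(u)$. If $v_p(q')=v_p(u)$, it has full order for a proportion $1-1/p$ of the $\zeta'$. These conditions are independent for different $p$, so $\zeta\al\in B_u$ for at least $\varphi(q)$ values of $\zeta$. We may therefore apply Lemma \ref{lemDisc} with $G=h$, $s(\ga)=1$ and $\kappa=\varphi(q)d_S/(qd)$. After multiplying by $d/W$, we obtain
\begin{equation}\label{eqRot}
2m(h)+\frac d{d'}\cdot\frac{\log2qd}{q}\ge\Big(\frac{\varphi(q)}q\Big)^2\frac{d_S^2\log2}{d\,E_S}.
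\end{equation}

It remains to bound the second term on the left. Let $F=\Q(\mu_q)$ and $K=F(\al^q)$. The extension $K(\al)/K$ is Galois, and $\sigma\mapsto\sigma(\al)/\al$ maps its group isomorphically onto some $\mu_s$. So all of $\mu_s\al$ consists of zeros of $h$. By conjugation, the whole set of zeros of $h$ is stable under $\mu_s$, and $h$ is a polynomial in $z^s$. As $h$ is reduced, $s=1$.

Hence $\al\in K$ and $[F(\al):F]\le d'$. Now \eqref{eqAD} gives $d/d'\ll m(h)L^4$. Also $(\log2qd)/q\ll q^{-4/5}+L/q\ll L^{-4}$. So the left side of \eqref{eqRot} is $\ll m(h)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{propLong}]
Write $d=\deg h$, $E=E(h)$ and $\rho=d/E$, and note that $\ell\ge d\ge2$. If $d$ is bounded or $\rho\le L^{-3}$, then \eqref{eqDob} gives $m(h)\gg\rho$, and all four assertions follow. So assume that $d$ is large and $E\le dL^3$. Every order $u$ then has $\varphi(u)\le dL^3$, and hence $u/\varphi(u)\ll\log L$. By \eqref{eqdEP},
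\begin{equation}\label{eqPeriods}
d_u\le P_u\le dL^4\le d^2 .
\end{equation}
In particular, at most $d^{2/3}$ zeros have period less than $d^{1/3}$. All periods divide $\ell$.

\medskip
\emph{Part (a).} We prove a slightly more general statement. Suppose that $\ell'$ is a positive integer such that at least $d/3$ zeros have a period $P\ge d^{1/3}$ that divides $\ell'$. Then
\begin{equation}\label{eqFive}
m(h)\gg\rho\,(L/\log\ell')^5 .
\end{equation}
Part (a) is the case $\ell'=\ell$.

Give each prime power $p^j>1$ the weight $\log p$, so that the prime powers dividing an integer $P$ have total weight $\log P$. Consider $5$-tuples $t$ of prime powers dividing $\ell'$. Let $w(t)$ be the product of the weights of the entries, and let $q(t)$ be their least common multiple. Put $y=L/100$, and call $t$ \emph{large} if $q(t)\ge y^5$.

Let $P\ge d^{1/3}$ divide $\ell'$. We claim that the large tuples with $q(t)\mid P$ have total weight at least $(L/4)^5$. Choose the entries one at a time, and let $q$ be the least common multiple of those already chosen. If $q\ge y^5$, allow any prime power dividing $P$. If $q<y^5$, allow only those that multiply $q$ by at least $y$. The forbidden ones divide $q\cdot\lcm(1,\dots,\lfloor y\rfloor)$, so their total weight is at most $5\log y+2y\le L/12$. At each step the allowed entries therefore have weight at least $L/3-L/12=L/4$. The resulting tuple is large, which proves the claim.

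Put $S(t)=\{u:q(t)\mid P_u\}$, and sum over the large $t$ with $S(t)\ne\emptyset$. The claim and \eqref{eqPeriods} give
\[
\sum_tw(t)d_{S(t)}\ge\frac d3\Big(\frac L4\Big)^5,\qquad\sum_tw(t)E_{S(t)}\le E(2L)^5 .
\]
By the Cauchy--Schwarz inequality, $\sum_tw(t)d_{S(t)}^2/E_{S(t)}\gg d^2L^5/E$. Since $\sum_tw(t)\le(\log\ell')^5$, some large $t$ satisfies
\[
\frac{d_{S(t)}^2}{d\,E_{S(t)}}\gg\rho\Big(\frac{L}{\log\ell'}\Big)^5 .
\]
As $\varphi(q(t))/q(t)\ge2^{-5}$, Lemma \ref{lemRot} proves \eqref{eqFive}.

\medskip
From now on, call a prime power \emph{big} if it is at least $L^5$.

\medskip
\emph{Part (b).} Write $\omega=\omega(\ell)$. Suppose first that at least $d/2$ zeros have a period divisible by a big prime power. Partition their orders into at most $\omega$ non-empty sets $S_p$, indexed by primes $p\mid\ell$, so that the least big power of $p$ divides $P_u$ for all $u\in S_p$. By the Cauchy--Schwarz inequality,
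\[
\sum_p\frac{d_{S_p}^2}{E_{S_p}}\ge\frac{d^2}{4E}.
\]
Applying Lemma \ref{lemRot} to the largest term gives $m(h)\gg\rho/\omega$.

Otherwise, let $\ell'$ be the largest divisor of $\ell$ that is not divisible by a big prime power. At least $d/2-d^{2/3}\ge d/3$ zeros have a period $P\ge d^{1/3}$ that divides $\ell'$. In particular,
\[
L/3\le\log\ell'\le5\omega\log L\le5L\log L.
\]
So \eqref{eqFive} gives $m(h)\gg\rho(\log L)^{-5}$. This suffices, because $\omega\ge L/(15\log L)\gg(\log L)^5$.

\medskip
\emph{Part (c).} If some big prime power divides the periods of at least $d/100$ zeros, then Lemma \ref{lemRot} gives $m(h)\gg\rho$. We assume that there is no such prime power and contradict (R2).

Choose the integer $k$ with $e^{k-1}<2L\le e^k$. Then $k\ge A$, $k$ is large, and all periods are at most $d^2\le X_k$. By (R1), there are at most $4^k\ll L^{3/2}$ different periods. So by \eqref{eqPeriods}, at most $4^kd/L^2\le d/6$ zeros have period below $d/L^2$.

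For a period $P$, let $P^\sharp$ be the product of the primes $p$ over all big prime powers $p^j\mid P$. Then $P^\sharp$ divides $P$, and $\Omega(P^\sharp)$ is the number of big prime powers dividing $P$. By (R1), $P/P^\sharp\le(L^5)^{2k}\le e^{10k^2}$.

Again by (R1), at most $2k$ prime powers divide any of the periods. By our assumption, the sum of $\Omega(P^\sharp)$ over all $d$ zeros is therefore at most $2kd/100$. Hence $\Omega(P^\sharp)\le k/25$ for at least $d/2$ zeros. It follows that there is a set $R$ of at least $d/3$ zeros whose periods satisfy
\[
\Omega(P^\sharp)\le k/25,\qquad de^{-11k^2}\le P^\sharp\le de^{k^2}.
\]

Take a zero in $R$, with period $P_1$, and write $P_1^\sharp=pa$, where $p$ is the largest prime factor. Since $L>e^{k-1}/2$ and $k$ is large,
\[
\log p\ge\frac{25(L-11k^2)}k\ge\frac{e^k}k .
\]
So $p$ is big, and it divides the periods of fewer than $d/100$ zeros. Choose a zero in $R$ whose period $P_2$ is not divisible by $p$, and put $b=P_2^\sharp$. Then $p\cdot\lcm(a,b)=\lcm(P_1^\sharp,P_2^\sharp)$ divides $\ell$, and $|\log(pa/b)|\le12k^2$. This contradicts (R2).

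\medskip
\emph{Part (d).} By (c) we may assume that $L<e^A$. Then all periods are at most $d^2\le X_{A+1}$, so they divide $\ell_1=\prod_{p\le X_{A+1}}p^{v_p(\ell)}$. Thus $\bar h$ divides $z^{\ell_1}-1$. By (R1), $\omega(\ell_1)\le2A+2\le4A\le L$. Now apply (b) with $\ell_1$ in place of $\ell$.
\end{proof}

\subsection{Taking powers of the zeros}

\begin{proof}[Proof of Proposition \ref{propShort}]
Write $G=\prod_{i=1}^rh_i(z^{s_i})$, where each factor is irreducible and $h_i$ is reduced. Put $d=\deg G$ and $\rho=\rho(G)$. By \eqref{eqDob}, $m(G)\gg r\Lambda^{-3}$. This settles the case $\rho<1/\Lambda$, and the case $m(G)>1$ is trivial. So we assume that
\[
\rho\ge1/\Lambda,\qquad m(G)\le1,\qquad r\ll\Lambda^3 .
\]

Let $T=\lceil20\Lambda/\rho\rceil\ll\Lambda^2$, and let $J$ be the $2T$-th prime. Then
\begin{equation}\label{eqJ}
J\ll\rho^{-1}\Lambda\log\Lambda,
\end{equation}
so $J<\Lambda^3$ if $\Lambda_0$ is large. Since $2\Lambda\le T$, we can choose a set $\JJ$ of $T$ primes in $(\Lambda,J]$ that do not divide $\ell$. Consider the Galois-stable set
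\[
Z=\{\be^j:G(\be)=0,\ j\in\JJ\},\qquad W=\#Z.
\]
Clearly $m(Z)\le TJm(G)$.

\medskip
\emph{Step 1: for $j\in\JJ$, the map $\be\mapsto\be^j$ is injective on the zeros of $G$.} If $\be^j=\be'^j$, then $\be/\be'\in\mu_j$, and the order of its reduction divides $\ell$. As $j$ is an odd prime not dividing $\ell$, we get $\be=\be'$. In particular, $\Q(\be^j)=\Q(\be)$, and $j$ divides none of the $s_i$.

\medskip
\emph{Step 2: $W\ge Td/4$.} Suppose that $\ga=\be_1^{j_1}=\dots=\be_k^{j_k}$ for $k$ distinct pairs $(\be_t,j_t)$. By Step 1, the primes $j_t$ are distinct and every $\be_t$ generates $K=\Q(\ga)$. So $\ga$ is a $j_t$-th power in $K$ for each $t$, and hence $\ga=\eta^{j_1\cdots j_k}$ for some $\eta\in K$. Therefore $\be_1=\zeta\eta^{w}$, where $w=j_2\cdots j_k\ge\Lambda^{k-1}$ and $\zeta\in K$ is a root of unity.

Let $\be_1$ be a zero of $h_i(z^{s_i})$, and put $\al=\be_1^{s_i}$. The minimal polynomial of $\be_1$ over $\Q(\al)$ is $z^{s_i}-\al$, so the norm of $\be_1$ from $K$ to $\Q(\al)$ is $\pm\al$. The norm $\theta\in\Q(\al)$ of $\eta$ thus satisfies $\hgt(\theta)=\hgt(\al)/w>0$. By \eqref{eqDob},
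\[
\Lambda^{-3}\ll[\Q(\theta):\Q]\hgt(\theta)\le m(h_i)/w\le\Lambda^{1-k}.
\]
Hence $k\le4$ if $\Lambda_0$ is large. As $G$ is squarefree, there are $Td$ pairs $(\be,j)$ in all.

\medskip
\emph{Step 3: the discriminant.} Let $\be\in B(\xi)$ be a zero of $h_i(z^{s_i})$ of order $u$, and let $\ga=\be^j$ with $j\in\JJ$. Since $j\nmid u$, we have $\ga\in B(\xi^j)\subset B_u$. Since $j\nmid s_i$, we have $\mu_{s_i}\ga\subset Z$. Also $2^{v_2(s_i)}\le e_u$, because $\bar h_i(z^{s_i})$ is a $2^{v_2(s_i)}$-th power.

Assign each $\ga\in Z$ to one index $i$ from which it arises, and put $s(\ga)=s_i$. If $W_i$ points are assigned to $i$, then $W_i\le Ts_ie^\Lambda$. Summing over the $i$ with $W_i>0$ and using the concavity of the logarithm, we get
\[
\frac1W\sum_{\ga\in Z}\log\frac{2W}{s(\ga)}\le\log2T+\Lambda+\sum_i\frac{W_i}W\log\frac W{W_i}\le\log2T+\Lambda+\log r .
\]
For large $\Lambda_0$ the right side is at most $2\Lambda\le T\rho/10$. Now apply Lemma \ref{lemDisc} with $\kappa=1$ and with $S$ the set of all orders. By Step 2,
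\[
2TJm(G)\ge\frac{W\log2}{E(G)}-\frac{T\rho}{10}\ge\Big(\frac{\log2}4-\frac1{10}\Big)T\rho .
\]
So $m(G)\gg\rho/J$, and \eqref{eqJ} completes the proof.
\end{proof}

\subsection{Most lengths are regular}

The following is a first moment argument of the kind used by Erd\H{o}s and Hall \cite{EH} in their work on close divisors.

\begin{proof}[Proof of Lemma \ref{lemReg}]
Fix $k\ge1$, and put $\Omega_k(\ell)=\sum_{p\le X_k}v_p(\ell)$. We have $(3/2)^{\Omega_k(\ell)}=\sum_{a\mid\ell}\psi(a)$, where $\psi$ is multiplicative, with $\psi(p^j)=\frac12(3/2)^{j-1}$ for $p\le X_k$ and $\psi(p^j)=0$ otherwise. By Mertens' theorem,
\[
\sum_{\ell\le x}(3/2)^{\Omega_k(\ell)}\le x\prod_{p\le X_k}\Big(1+\frac1{2p-3}\Big)\ll xe^{k/2}.
\]
So the number of $\ell\le x$ that violate (R1) is $\ll xe^{k/2}(4/9)^k\le xe^{-3k/10}$.

The number of $\ell\le x$ that violate (R2) is at most $x\sum1/(p\lcm(a,b))$, summed over the triples $(p,a,b)$ described there. For fixed $a$ and $b$, the prime $p$ lies in one of $O(k^2)$ intervals $[y,2y]$ with $\log y\ge e^k/k$. By Chebyshev's bound, $\sum_p1/p\ll k^3e^{-k}$.

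The integer $v=\lcm(a,b)$ has no prime factor above $X_k$, and $\Omega(v)\le2k/25$. The number of pairs $(a,b)$ with a given $v$ is at most $4^{\Omega(v)}\le16^{2k/25}\,4^{-\Omega(v)}$. Hence
\[
\sum_{a,b}\frac1{\lcm(a,b)}\le16^{2k/25}\prod_{p\le X_k}\Big(1-\frac1{4p}\Big)^{-1}\ll e^{0.23k}e^{k/4}.
\]
So the number of $\ell\le x$ that violate (R2) is $\ll xk^3e^{-0.52k}\ll xe^{-k/2}$. Summing both bounds over $k\ge A$ proves the lemma.
\end{proof}

\end{document}
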